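\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Cov{\operatorname{Cov}}
\def\eps{\varepsilon}

\begin{document}

\title{Failure of the law of large numbers for a\\
random walk on an interacting particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We exhibit a nearest-neighbor interacting particle system on $\Z$, with eight states
per site, on which a uniformly elliptic random walk has no asymptotic speed. The system
is a totally asymmetric exclusion process with a majority rule attached. It is started
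from an equilibrium that is exponentially mixing in space and mixing in space-time.
Almost surely, every point of $[-\frac12,\frac12]$ is a limit point of the empirical
speed.

The example lies on a first-order transition line in a two-parameter family of
equilibria. Off this line the speed equals $\pm\frac12$, and we compute the fluctuation
exponent, which takes every value in $[\frac12,1)$. For a further equilibrium we identify
the scaling limit of the path. It is a self-similar zigzag, and the empirical speed
converges in law to the uniform distribution on $[-\frac12,\frac12]$.
\end{abstract}


\section{Introduction}

\subsection{Background, motivation and outline}

\paragraph{Background.}
Let $W=(W_t)_{t\ge0}$ be a random walk whose jump rates are read from an interacting
particle system in equilibrium. The first question about $W$ is whether it obeys a strong
law of large numbers (SLLN), and the second is whether it obeys a functional central
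limit theorem (FCLT). Avena, den Hollander and Redig~\cite{AHR} obtained the SLLN for
cone-mixing systems. Many classical systems are not cone-mixing, and much of the later
work aims to remove this hypothesis.

Den Hollander and dos Santos~\cite{HS} did so for the supercritical contact process.
Mountford and Vares~\cite{MV} extended their central limit theorem to all supercritical
infection rates, and Bethuelsen and Heydenreich~\cite{BH} treated attractive spin-flip
systems. Blondel, Hil\'ario and Teixeira~\cite{BHT} proved the SLLN on $\Z$ whenever
large space-time boxes decouple at a sufficiently fast polynomial rate. Conservative
systems require other methods. For the symmetric exclusion process, the SLLN away from
one critical density is due to Hil\'ario, Kious and Teixeira~\cite{HKT} and to
Conchon-Kerjan, Kious and Rodriguez~\cite{CKR}. For environments with a drift, see
Conchon-Kerjan and Palaniappan~\cite{CP}.

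\paragraph{Motivation.}
Each of these results uses special features of the environment, and each arrives at the
same conclusion. At the opposite extreme, a uniformly elliptic nearest-neighbor walk in
an ergodic environment on $\Z$ that does not evolve at all also has a speed. This
suggests that on $\Z$ the SLLN might hold for \emph{every} finite-range particle system
in a mixing equilibrium. We show that it does not.

A related question is whether slow mixing can produce anomalous fluctuations. It has been
studied numerically and heuristically by Avena and Thomann~\cite{AT} and by
Huveneers~\cite{Hu}. In our system such fluctuations do occur, and their exponent can be
computed exactly.

The closest earlier work is a counterexample in~\cite{BHT}. There an ergodic space-time
environment is assembled from colored rectangles on infinitely many scales, with larger
rectangles overruling smaller ones. Ziliotto~\cite{Zi} used a competition of this kind to
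disprove homogenization for non-convex Hamilton--Jacobi equations, and Bramson, Zeitouni
and Zerner~\cite{BZZ} built static counterexamples in dimensions $d\ge3$. These
environments are prescribed globally and are not generated by a local Markov dynamics. We
borrow from~\cite{BHT,Zi} the idea that the longer of two crossing structures should win.
The new observation is that one bit of memory per site carries out this comparison, with
an error probability that is exponentially small in the \emph{difference} of the two
lengths. This is sharp enough that the runs in a sequence of fair coin tosses can serve
as the competing structures.

\paragraph{Outline.}
Sections~\ref{sec:model}--\ref{sec:disc} contain the model, the results and some open
problems. Section~\ref{sec:con} introduces the coordinates in which we work, and
Section~\ref{sec:walls} contains the main estimate. The theorems are proved in
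Sections~\ref{sec:speed}--\ref{sec:limit}, and the mixing properties of the system in
Section~\ref{sec:mix}.

\subsection{Model}
\label{sec:model}

Each site of $\Z+\frac12$ holds one individual, which is either a \emph{particle} or a
\emph{hole}. Each individual has an \emph{opinion} in $\{0,1\}$ that never changes. Each
site $x\in\Z$ holds a \emph{signpost} $\xi_t(x)\in\{0,1\}$. There is a single type of
transition:
\begin{quote}
If there is a particle at $x-\frac12$ and a hole at $x+\frac12$, then at rate $1$ they
exchange places. If their opinions agree, then the signpost at $x$ is set to this
opinion. Otherwise it keeps its value.
\end{quote}
Thus the new signpost is the majority of the old signpost and the two opinions. The
particles form a totally asymmetric simple exclusion process (TASEP), denoted by
$\eta=(\eta_t)_{t\ge0}$. Grouping $x-\frac12$ with $x$, we may view the whole
configuration $\zeta_t$ as a translation-invariant nearest-neighbor particle system on
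$\Z$ with eight states per site.

We draw $\eta_0$ from the Bernoulli product measure $\nu$ with density $\frac12$. The
opinions of the successive particles form a stationary sequence $a=(a_i)_{i\in\Z}$, those
of the successive holes form a stationary sequence $b=(b_j)_{j\in\Z}$, and $\eta,a,b$ are
independent. The initial signposts are those that the past evolution would have left
behind (see \eqref{eq:xi}). We consider two choices of opinions.
\begin{itemize}
\item[(M)] $a$ and $b$ are symmetric Markov chains with $\P(a_{i+1}=a_i)=p$ and
$\P(b_{j+1}=b_j)=q$, where $p,q\in(0,1)$. For $p=q=\frac12$ all opinions are independent
fair coins.
\item[(R)] $a$ and $b$ are stationary alternating renewal sequences. Their maximal blocks
of equal opinions have lengths distributed as $L$, where
$\P(L\ge n)=\exp(1-n^{1/3})$, $n\in\N$.
\end{itemize}

Given the particle system, the walk starts at $W_0=0$. From a site whose signpost shows
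$c\in\{0,1\}$ it jumps to the right at rate $\alpha_c$ and to the left at rate $\beta_c$,
where $\alpha_c,\beta_c\in(0,\infty)$. Throughout we assume that
\begin{equation}
\label{eq:eps}
\eps:=\max\Big\{\frac{\beta_1+1}{\alpha_1},\frac{\alpha_0+1}{\beta_0}\Big\}<1.
\end{equation}
For instance, $\alpha_1=\beta_0=5$ and $\alpha_0=\beta_1=1$ give $\eps=\frac25$. This is
a walk of the type studied in~\cite{HS}. We write $\P$ for the joint law of the particle
system and the walk.

\subsection{Theorems}

We first record that the environment is a mixing equilibrium. Let $\theta_x$ denote the
spatial shift.

\begin{proposition}
\label{prop:mix}
Under {\rm(M)} or {\rm(R)}, the law of $\zeta$ is invariant under space-time shifts and,
for all local functions $f$ and $g$,
\begin{equation}
\label{eq:mix}
\lim_{t\to\infty}\,\sup_{x\in\Z}\big|\Cov\big(f(\zeta_0),g(\theta_x\zeta_t)\big)\big|=0.
\end{equation}
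Under {\rm(M)}, $\Cov(f(\zeta_0),g(\theta_x\zeta_0))$ decays exponentially in $|x|$, and
\begin{equation}
\label{eq:twopoint}
\sup_{x\in\Z}|\Cov(\xi_0(0),\xi_t(x))|=O(t^{-1/2}\log t).
\end{equation}
\end{proposition}

Our main result is that the SLLN fails nevertheless.

\begin{theorem}
\label{thm:nospeed}
Assume {\rm(M)} with $p=q>\eps$.\\
(a) $\P$-a.s.,
\begin{equation}
\liminf_{t\to\infty}t^{-1}W_t\le-\tfrac12,\qquad
\limsup_{t\to\infty}t^{-1}W_t\ge\tfrac12.
\end{equation}
(b) For every $v<\frac12$, both $\P(W_t>vt)$ and $\P(W_t<-vt)$ stay bounded away from $0$
as $t\to\infty$. In particular, the weak law of large numbers fails along every
subsequence.
\end{theorem}

This covers independent fair opinions together with the rates $5$ and $1$ above. When
$p\ne q$ the speed exists. We state the result for $p>q$. For $p<q$, exchange $p$ and $q$
and replace $W$ by $-W$.

\begin{theorem}
\label{thm:off}
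Assume {\rm(M)} with $p>q>\eps$, and put $\kappa:=\log p/\log q\in(0,1)$.\\
(a) $\lim_{t\to\infty}t^{-1}W_t=\frac12$ $\P$-a.s.\\
(b) If $\kappa<\frac12$, then $\big((W_{Nt}-\frac12Nt)/\sqrt{N/2}\,\big)_{t\ge0}$
converges weakly in path space to standard Brownian motion as $N\to\infty$.\\
(c) If $\kappa>\frac12$, then the fluctuations are of exact order $N^\kappa$:
\begin{equation}
\lim_{\delta\downarrow0}\,\liminf_{N\to\infty}\,
\P\Big(\delta N^\kappa\le\sup_{t\le N}|W_t-\tfrac12t|\le\delta^{-1}N^\kappa\Big)=1.
\end{equation}
\end{theorem}

The last theorem describes what can replace the law of large numbers. Let
$(\sigma_s)_{s>0}$ be the $\{-1,1\}$-valued process that changes sign at the points of a
Poisson process on $(0,\infty)$ with intensity $ds/s$, with $\sigma_1$ an independent
fair sign. Put $Z_t:=\frac12\int_0^t\sigma_s\,ds$.

\begin{theorem}
\label{thm:zigzag}
Assume {\rm(R)}. Then $(N^{-1}W_{Nt})_{t\ge0}$ converges weakly in path space to $Z$ as
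$N\to\infty$, and $t^{-1}W_t$ converges in law to the uniform distribution on
$[-\frac12,\frac12]$ as $t\to\infty$.
\end{theorem}

The process $Z$ is known as a scaling limit of time-inhomogeneous Markov chains; see
Dietz and Sethuraman~\cite{DS} and Engl\"ander, Volkov and Wang~\cite{EVW}. Here it
arises from a time-homogeneous system in equilibrium.

The picture behind the three theorems is as follows. A long run of particles with opinion
$1$ creates a wall of signposts that travels to the right and pushes the walk ahead of
it. A long run of holes with opinion $0$ does the same to the left. When two such runs
meet, the longer one keeps the walk. Hence the walk follows the longest run it has met so
far. If long runs are equally rare in $a$ and in $b$, then a new record arrives after a
time comparable to the time already elapsed, and each new record turns the walk around.

\subsection{Discussion}
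\label{sec:disc}

{\bf 1.}
Condition \eqref{eq:eps} only asks that the local drifts satisfy $\alpha_1-\beta_1>1$ and
$\alpha_0-\beta_0<-1$. The ratios $\alpha_c/\beta_c$ may be arbitrarily close to $1$,
provided $p=q$ is close enough to $1$. So no ellipticity constant, however good,
guarantees the SLLN for all mixing particle systems.

\medskip\noindent
{\bf 2.}
The exponent $\kappa$ plays a role similar to that of the exponent of Kesten, Kozlov and
Spitzer~\cite{KKS} for static environments. However, neither $\kappa$ nor the speed
depends on the jump rates of the walk.

\medskip\noindent
{\bf 3.}
Let all opinions be independent and equal to $1$ with probability $\rho$, and let
$\eps<\frac12$. Then $\xi$ is stochastically increasing in $\rho$. The empirical speed is
asymptotically at least $\frac12$ for $\rho>\frac12$ and at most $-\frac12$ for
$\rho<\frac12$ (Remark~\ref{rem:rho}), and it has no limit for $\rho=\frac12$. The
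sprinkling method of~\cite{HKT,CKR} leaves out a critical density. Our example shows
that, in a monotone family of particle systems, the SLLN can indeed fail at such a point.

\medskip\noindent
{\bf 4.}
Under (M) with $p=q$ we do not show that $[-\frac12,\frac12]$ is the entire set of limit
points. We also expect the law of $t^{-1}W_t$ to oscillate periodically in $\log t$,
because ties between record runs are not negligible. This is why
Theorem~\ref{thm:zigzag} is stated under (R).

\medskip\noindent
{\bf 5.}
Our system preserves the order of the opinions and therefore has many equilibria. We do
not know whether the SLLN can fail for a finite-range system that converges to a unique
equilibrium from every initial state. We also do not settle the order of the fluctuations
of a zero-speed walk on the symmetric exclusion process, which is the setting
of~\cite{AT,Hu}.


\section{Construction}
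\label{sec:con}

In Section~\ref{sec:labels} we solve the dynamics of the signposts in terms of labels. In
Section~\ref{sec:walk} we express the walk in the same coordinates. The letter $C$ denotes
finite constants that depend only on the jump rates and on the laws of $a$ and $b$.

\subsection{Particle system}
\label{sec:labels}

Label the particles by $\Z$ from right to left, giving label $0$ to the first particle to
the right of the origin at time $0$. Label the holes by $\Z$ from left to right, giving
label $0$ to the first hole to the left of the origin. Particle $i$ has opinion $a_i$ and
hole $j$ has opinion $b_j$.

For $x\in\Z$, let $i_t(x)$ be the label of the first particle to the right of $x$ at time
$t$, and $j_t(x)$ the label of the first hole to the left of $x$. When $x$ increases by
$1$, either $i_t(x)$ decreases by $1$ or $j_t(x)$ increases by $1$. An exchange across
$x$ increases both $i_t(x)$ and $j_t(x)$ by $1$, and their new values are the labels of
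the exchanged pair. Hence
\begin{equation}
\label{eq:ji}
j_t(x)-i_t(x)=x.
\end{equation}

Put $k(i,j):=\min\{k\ge0\colon a_{i-k}=b_{j-k}\}$ and $s(i,j):=a_{i-k(i,j)}$. The minimum
is a.s.\ finite, since otherwise $a$ and $b$ would have the same infinite sequence of
block lengths. We have $s(i,j)=a_i$ if $a_i=b_j$, and $s(i,j)=s(i-1,j-1)$ otherwise. This
is the update rule of the signposts. Therefore, if we impose
\begin{equation}
\label{eq:xi}
\xi_t(x)=s\big(i_t(x),j_t(x)\big),\qquad x\in\Z,
\end{equation}
at $t=0$, as we do, then it holds for all $t\ge0$.

It follows that $\theta_x\zeta_t$ is a fixed function of
$(\theta_x\eta_t,\,a_{i_t(x)+\cdot},\,b_{j_t(x)+\cdot})$. The measure $\nu$ is invariant
for the TASEP, and $a,b$ are stationary and independent of $\eta$. So the law of this
triple does not depend on $(x,t)$. This proves the first claim of
Proposition~\ref{prop:mix}.

Let $Y^i_t\in\Z$ be the site immediately to the left of particle $i$. The process $Y^i$
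jumps by $+1$ at a rate of at most $1$, and
\begin{equation}
\label{eq:Y}
i_t(Y^i_t)=i,\qquad j_t(Y^i_t)=Y^i_t+i.
\end{equation}
We will use Burke's theorem (Liggett~\cite{Li}, Section VIII.4): if the configuration to
the right of a tagged particle is Bernoulli with density $\frac12$, then the displacement
of this particle is a Poisson process with rate $\frac12$. Thus $Y^0_t-Y^0_0$ is such a
process, independent of $Y^0_0$.

\subsection{Random walk on top of the particle system}
\label{sec:walk}

For $c\in\{0,1\}$, let $S^c$ be a homogeneous random walk that jumps to the right at rate
$\alpha_c$ and to the left at rate $\beta_c$. Take $S^0,S^1,\eta,a,b$ independent. At
time $t$, let $W$ copy the jump of $S^c$, if there is one, where $c=\xi_{t-}(W_{t-})$.
This produces the correct jump rates. Put
\begin{equation}
I_t:=i_t(W_t),\qquad J_t:=j_t(W_t).
\end{equation}
Then $I_0=J_0=0$, and $W_t=J_t-I_t$ by \eqref{eq:ji}.

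The model has a \emph{mirror symmetry}: reflect space, exchange particles and holes, and
exchange the values $0$ and $1$ of the opinions and the signposts. This maps $W$ to $-W$,
exchanges $I$ with $J$ and $p$ with $q$, and preserves $\eps$.

\begin{lemma}
\label{lem:tasep}
For $N\ge2$, with probability at least $1-C/N$ the following hold for all $t\le N$:
\begin{gather}
\label{eq:WY}
|W_t|\le CN,\qquad |W_t-Y^0_t|\le4|I_t|+4\log^2N,\\
\label{eq:WI}
|W_t-\tfrac12t+2I_t|=|I_t+J_t-\tfrac12t|\le C\sqrt N\log N.
\end{gather}
\end{lemma}

\begin{proof}
We may take $N$ large. Let $E$ be the set of configurations in which the number of
particles in a given interval of length $\ell$ differs from $\ell/2$ by more than
$\sqrt\ell\log N$. Hoeffding's inequality gives $\nu(E)\le2e^{-2\log^2N}$. By
stationarity, the expected number of entrances of $\eta$ into $E$ during $[0,N]$ equals
the expected number of exits, which is at most $N(\ell+1)\nu(E)$. So, outside an event of
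probability $C/N$, no interval in $[-N^2,N^2]$ has such a deviation at any time $t\le N$.

By standard bounds for Poisson processes we may also assume that $|W_t|\le CN$ and
$|Y^0_t-\frac12t|\le\sqrt N\log N$ for $t\le N$. Since $I_t$ is the signed number of
particles between $W_t$ and $Y^0_t$, we get
$|W_t-Y^0_t+2I_t|\le2|W_t-Y^0_t|^{1/2}\log N$. Both claims follow.
\end{proof}


\section{Walls}
\label{sec:walls}

A \emph{$c$-run} of particles of length $n$ is a set of labels $(i-n,i]$ on which $a$
equals $c$. It need not be maximal. Let $A^c(i)\ge0$ be the length of the longest $c$-run
of particles of the form $(i-n,i]$. Define runs of holes and $B^c(j)$ in the same way
from $b$.

\begin{lemma}
\label{lem:wall}
Let $(i-n,i]$ be a $c$-run of particles, and put $h_t:=n-B^{1-c}(Y^i_t+i)$. Then
$\xi_t(Y^i_t+d)=c$ for all $0\le d<h_t$.
\end{lemma}

\begin{proof}
First note that $A^c(i')>B^{1-c}(j')$ implies $s(i',j')=c$. Indeed, $a_{i'-k}$ and
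$b_{j'-k}$ then disagree for $k<B^{1-c}(j')$, and both equal $c$ for $k=B^{1-c}(j')$.

Put $j:=Y^i_t+i$. By \eqref{eq:Y}, the labels at the site $Y^i_t+d$ are
$(i',j')=(i-d_1,j+d_2)$ for some $d_1,d_2\ge0$ with $d_1+d_2=d$. If $d<h_t$, then
\[
A^c(i')\ge n-d_1>B^{1-c}(j)+d_2\ge B^{1-c}(j').\qedhere
\]
\end{proof}

We call $[Y^i_t,Y^i_t+h_t)$ the \emph{wall} of the run. Its thickness $h_t$ is an exact
difference of two run lengths. The random spacings and waiting times of the TASEP do not
blur it.

Let $(i-n,i]$ be a $c$-run of particles. We say that the walk \emph{breaks} this run
during $[s,t]$ if, within this time interval, $I$ passes
\begin{itemize}
\item from a value $\le i-n$ to a value $>i$, when $c=1$;
\item from a value $>i$ to a value $\le i-n$, when $c=0$.
\end{itemize}
In both cases the walk crosses the run against the drift associated with its opinion. For
holes we use the mirror definition: a $0$-run is broken when $J$ crosses it upwards, and
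a $1$-run when $J$ crosses it downwards.

The next lemma says that a run can only be broken where it meets an opposite run of
almost the same length, or a longer one.

\begin{lemma}
\label{lem:break}
There are non-negative random variables $R^{i,c}_k$, $i\in\Z$, $c\in\{0,1\}$,
$k\in\N_0$, that are functions of $(\eta,S^0,S^1)$ and satisfy
\begin{equation}
\label{eq:Rtail}
\P(R^{i,c}_k\ge m)\le C\eps^m,\qquad m\in\N_0,
\end{equation}
such that the following holds a.s. If the walk breaks the $c$-run of particles $(i-n,i]$
during $[s,t]$, then there are $\tau\in[s,t]$ and $k\in\N_0\cap[\tau-1,\tau]$ such that,
with $j:=Y^i_k+i$,
\begin{equation}
\label{eq:break}
B^{1-c}(j)\ge n-R^{i,c}_k,\qquad |I_\tau-i|\le n,\qquad |J_\tau-j|\le n+R^{i,c}_k.
\end{equation}
\end{lemma}

\begin{proof}
Write $Y=Y^i$. Let $V_k$ be the total number of jumps of $Y$, $S^0$ and $S^1$ during
$(k,k+1]$, and put
\[
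M^0_k:=\max_{0\le r\le k}(S^0_k-S^0_r),\qquad
M^1_k:=\sup_{r\ge k+1}\big[(Y_r-Y_{k+1})-(S^1_r-S^1_{k+1})\big].
\]
Define $R^{i,c}_k:=M^c_k+2V_k$.

We work in the filtration of $(\eta,S^0,S^1)$. Given the past at time $k$, $V_k$ is
dominated by a Poisson variable with a fixed mean. Reversing time in $S^0$ gives
$\P(M^0_k\ge m)\le(\alpha_0/\beta_0)^m\le\eps^m$. By \eqref{eq:eps},
\[
\alpha_1(\eps-1)+(\beta_1+1)(\eps^{-1}-1)\le0,
\]
so $\eps^{S^1_r-Y_r}$ is a supermartingale. Hence, given the past at time $k+1$, the
probability that $M^1_k\ge m$ is at most $\eps^m$. Since Poisson variables have all
exponential moments, \eqref{eq:Rtail} follows.

Now suppose that the run is broken. Put $D_r:=W_r-Y_r$, and let $h_r\le n$ be as in
Lemma~\ref{lem:wall}. The process $D$ moves by steps $\pm1$. By \eqref{eq:Y}, $I_r>i$
implies $D_r<0$, and $I_r\le i-n$ implies $D_r\ge n$. While $0\le D<h$, the walk copies
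$S^c$. Finally, $h$ changes only when $Y$ jumps, and at each such jump it decreases by at
most $1$.

\medskip\noindent
\emph{Case $c=0$.} There are $t_0<t_1$ in $[s,t]$ with $D_{t_0}=0$, $D_{t_1}=n$ and
$0\le D\le n$ in between. Let $\tau$ be the first time in $[t_0,t_1]$ at which
$D_\tau\ge h_\tau$, and put $k:=\lfloor\tau\rfloor$. On $(t_0,\tau]$ the walk copies
$S^0$, and $Y$ is non-decreasing. Therefore
\[
h_k-V_k\le h_\tau\le D_\tau\le S^0_\tau-S^0_{t_0}\le M^0_k+V_k.
\]

\medskip\noindent
\emph{Case $c=1$.} There are $t_0<t_1$ in $[s,t]$ with $D_{t_0}\ge n$, $D_{t_1}=-1$ and
$D\ge0$ on $[t_0,t_1)$. Let $\tau:=\sup\{r\in[t_0,t_1)\colon D_r\ge h_r\}$. Since $D$ and
$h$ are piecewise constant and right-continuous, we have $\tau>t_0$,
$D_{\tau-}\ge h_{\tau-}$, and $0\le D<h$ on $[\tau,t_1)$. So the walk copies $S^1$ on
$(\tau,t_1]$. Choose $k$ with $k<\tau\le k+1$. Splitting the increment of $D$ at time
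$t_1\wedge(k+1)$, we get
\[
h_k-V_k\le h_{\tau-}\le D_{\tau-}-D_{t_1}\le V_k+M^1_k.
\]

\medskip
In both cases $h_k\le R^{i,c}_k$, which is the first inequality in \eqref{eq:break}. In
both cases also $|D_\tau|\le n$ and $0\le Y_\tau-Y_k\le V_k$. By \eqref{eq:Y}, this gives
the other two.
\end{proof}


\section{Speed and fluctuations}
\label{sec:speed}

In this section we assume (M) with $p,q>\eps$. Theorems~\ref{thm:nospeed}
and~\ref{thm:off} follow by comparing the distance between long runs with the time for
which they hold the walk.

\begin{lemma}
\label{lem:markov}
(a) The probability that a given interval of $M$ labels contains no $c$-run of particles
of length $n$ is at most $C/(Mp^n)$.\\
(b) On the event that $(i-n,i]$ is a run of particles,
\begin{equation}
\P\big(\text{the walk breaks it during }[s,t]\;\big|\;a\big)\le C(t-s+1)\,q^n.
\end{equation}
The same statements hold for holes, with $p$ and $q$ exchanged and with $b$ in place of
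$a$.
\end{lemma}

\begin{proof}
(a) Read $a$ upwards from the first label of the interval. The lengths of the successive
blocks of equal opinions are i.i.d.\ and geometric with mean $1/(1-p)$, and each is at
least $n$ with probability $p^{n-1}$. By Wald's identity, the expected number of labels
needed to complete a $c$-run of length $n$ is at most $Cp^{-n}$. Now apply Markov's
inequality.

(b) We have $\P(B^{1-c}(j)\ge m)\le q^{m-1}$ for all $j,m\in\Z$. The pair
$(Y^i_k,R^{i,c}_k)$ is independent of $(a,b)$. So, given $a$, the first inequality in
\eqref{eq:break} has probability at most $q^{n-1}\E[q^{-R^{i,c}_k}]$. This is at most
$Cq^n$ by \eqref{eq:Rtail}, because $\eps<q$. Sum over $k\in[s-1,t]$.

The statements for holes follow from the mirror symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nospeed}}

\begin{proof}
Let $p=q$ and fix a small $\delta>0$. For large $N$, let $n=n(N)$ be the least integer
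with $Np^n\le\delta$. Let $E_N$ be the event that $[1,\delta N]$ contains a $1$-run of
particles of length $n$. On $E_N$, the walk must break the first such run before $I$ can
exceed $\delta N$. So Lemma~\ref{lem:markov}(b) gives
\begin{equation}
\label{eq:ride}
\P(I_N\le\delta N\mid a)\ge1-C\delta\qquad\text{on }E_N.
\end{equation}

Put $m:=\lfloor(1-p)\delta N/4\rfloor$. With probability tending to $1$, the first $m$
blocks of $1$'s in $(a_i)_{i\ge1}$ lie in $[1,\delta N]$. Each of them independently has
length at least $n$ with probability $p^{n-1}>\delta/N$. Hence
\begin{equation}
\label{eq:EN}
\liminf_{N\to\infty}\P(E_N)\ge1-e^{-(1-p)\delta^2/4}>0.
\end{equation}
If $I_N\le\delta N$ and \eqref{eq:WI} holds, then $W_N\ge(\frac12-3\delta)N$ for large
$N$. Together with \eqref{eq:ride}--\eqref{eq:EN} and the mirror symmetry, this proves
(b).

For (a), let $N$ run through the powers of $2$. By \eqref{eq:EN}, $E_N$ occurs infinitely
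often with positive probability. Since $n(N)\to\infty$ and all blocks are finite, this
event coincides a.s.\ with a tail event of the irreducible aperiodic chain
$(a_i)_{i\ge1}$. So it has probability $1$. By \eqref{eq:ride} and Fatou's lemma, a.s.,
\[
\P(I_N\le\delta N\text{ infinitely often}\mid a)
\ge\limsup_{N\to\infty}\P(I_N\le\delta N\mid a)\ge1-C\delta.
\]
By the Borel--Cantelli lemma, \eqref{eq:WI} holds for all large $N$ in this sequence.
Thus $\limsup_{t\to\infty}t^{-1}W_t\ge\frac12-3\delta$ with probability at least
$1-C\delta$. Let $\delta\downarrow0$, and use the mirror symmetry for the $\liminf$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:off}}

\begin{proof}
We first show that
\begin{equation}
\label{eq:cage}
\P\Big(\sup_{t\le N}|I_t|>\lambda N^\kappa\Big)\le C\lambda^{-1/2},
\qquad\lambda\ge1,\ N\ge2.
\end{equation}
Put $M:=\lfloor\lambda N^\kappa\rfloor$, and let $n$ be the least integer with
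$Nq^n\le\lambda^{-1/2}$. Since $p^n=(q^n)^\kappa$, we have $Mp^n\ge\lambda^{1/2}/C$. By
Lemma~\ref{lem:markov}(a), outside an event of probability $C\lambda^{-1/2}$ there are a
$1$-run of particles of length $n$ in $[1,M]$ and a $0$-run of particles of length $n$ in
$[-M,-1]$. Select one of each, as a function of $a$. The process $I$ cannot leave
$[-M,M]$ unless one of these two runs is broken. By Lemma~\ref{lem:markov}(b), this
happens before time $N$ with conditional probability at most $CNq^n$. This proves
\eqref{eq:cage}.

\medskip\noindent
(a) Apply \eqref{eq:cage} with $\lambda=N^{(1-\kappa)/2}$, together with \eqref{eq:WI},
and use the Borel--Cantelli lemma along the powers of $2$.

\medskip\noindent
(b) If $\kappa<\frac12$, then \eqref{eq:cage} and \eqref{eq:WY} show that
$N^{-1/2}\sup_{t\le N}|W_t-Y^0_t|\to0$ in probability. The claim follows from the FCLT
for a Poisson process with rate $\frac12$.

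\medskip\noindent
(c) If $\kappa>\frac12$, then the error in \eqref{eq:WI} is $o(N^\kappa)$. So it suffices
to prove the claim with $|I_t|$ in place of $|W_t-\frac12t|$. The upper bound is
\eqref{eq:cage}.

For the lower bound, fix $\delta\in(0,1)$, take $N$ large, and let $n$ be the least
integer with $Nq^n\le\delta^{-1/2}$. By Lemma~\ref{lem:markov}(a), outside an event of
probability $C\delta^{1/2}$ there is a $0$-run of holes $(j-n,j]\subset[N/8,N/4]$. Select
one, as a function of $b$. Suppose that $\sup_{t\le N}|I_t|\le\delta N^\kappa$ and that
\eqref{eq:WI} holds. Then $|J_t-\frac12t|\le2\delta N^\kappa$ for all $t\le N$. Since
$n=O(\log N)$, the walk must break the selected run during
$[2j-5\delta N^\kappa,2j+5\delta N^\kappa]$. By Lemma~\ref{lem:markov}(b), the
conditional probability of this given $b$ is at most
\[
C\delta N^\kappa p^n=C\delta(Nq^n)^\kappa\le C\delta^{1/2}.
\]
Hence
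$\limsup_{N\to\infty}\P(\sup_{t\le N}|I_t|\le\delta N^\kappa)\le C\delta^{1/2}$.
\end{proof}

\begin{remark}
\label{rem:rho}
Let $\eps<\frac12$, and let all opinions be independent with density $\rho>\frac12$.
Sections~\ref{sec:con}--\ref{sec:walls} apply without change. For $1$-runs of particles,
the proof of Lemma~\ref{lem:markov} works with $p=\rho$ and $q=\frac12$. So
\eqref{eq:cage} holds with $I_t$ in place of $|I_t|$ and with $\kappa=\log_2(1/\rho)<1$.
This gives $\liminf_{t\to\infty}t^{-1}W_t\ge\frac12$ a.s. The case $\rho<\frac12$ is the
mirror image.
\end{remark}


\section{The scaling limit}
\label{sec:limit}

In this section we assume (R) and prove Theorem~\ref{thm:zigzag}. It suffices to consider
the time interval $[0,1]$. We first pass to the limit in Lemma~\ref{lem:break}, and then
show that the resulting constraint determines the path.

\subsection{Subsequential limits}

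Put $H(n):=\P(L\ge n)/(2\E[L])$. To each maximal run $(i-n,i]$ we attach the point
$(i/N,NH(n))\in\R\times[0,\infty)$. We call its second coordinate the \emph{weight}, so
that long runs have small weight. The $c$-runs of particles and the $c$-runs of holes,
$c\in\{0,1\}$, give four point processes. Apart from the blocks at the origin, the block
lengths are i.i.d. Moreover, the $c$-blocks have density $1/(2\E[L])$, and
$H(n+1)/H(n)\to1$. By the Poisson limit theorem, the four processes converge jointly, in
the vague topology on $\R\times[0,\infty)$, to independent Poisson processes of unit
intensity. We call these $\Pi^c$ for the particles and $\hat\Pi^c$ for the holes.

The increments of $W$ are bounded by those of a Poisson process. By \eqref{eq:WI}, the
paths $N^{-1}(I_{Nt},J_{Nt})_{t\in[0,1]}$ are therefore tight. Consider any joint
subsequential limit $(u,w,\Pi^0,\Pi^1,\hat\Pi^0,\hat\Pi^1)$. Then $u$ and $w$ are
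continuous, $u(0)=w(0)=0$, and
\begin{equation}
\label{eq:sum}
u(t)+w(t)=\tfrac12t.
\end{equation}
The corresponding limit of $N^{-1}W_{Nt}$ is $w(t)-u(t)$.

\begin{lemma}
\label{lem:rule}
A.s.\ the following holds for all $0\le s<t\le1$, $c\in\{0,1\}$ and $(x,y)\in\Pi^c$.
Suppose that $c=1$ and $u(s)<x<u(t)$, or that $c=0$ and $u(s)>x>u(t)$. Then there are
$r\in[s,t]$ and $y'\le y$ such that $u(r)=x$ and $(w(r),y')\in\hat\Pi^{1-c}$. The mirror
statement holds for $w$.
\end{lemma}

\begin{proof}
Put $K:=\lceil4\log N/\log(1/\eps)\rceil$. With probability tending to $1$, we have
$R^{i,c}_k\le K$ for all $|i|\le N^2$, $k\le N$ and $c$, and all runs that meet
$[-N^2,N^2]$ have length at most $(3\log N)^3$. By Skorokhod's theorem we may assume that
the convergence is almost sure and that these two properties hold for all large $N$ in
the subsequence.

The point $(x,y)$ is a limit of points attached to $c$-runs $(i-n,i]$ of particles. Since
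$NH(n)\to y>0$, we have $n\sim(\log N)^3$. For large $N$ the walk breaks this run during
$[Ns,Nt]$. Lemma~\ref{lem:break} gives a time $\tau\in[Ns,Nt]$ with $I_\tau=xN+o(N)$, and
a maximal $(1-c)$-run of holes of length at least $n-K$ that ends at $J_\tau+o(N)$. Since
$K=o(n^{2/3})$, we have $H(n-K)/H(n)\to1$. So the weight of this run of holes is at most
$y+o(1)$. Now pass to a subsequence along which $\tau/N$ and this weight converge.
\end{proof}

\subsection{Identification of the limit}

We first show that, on this scale, the walk overtakes neither the particles nor the holes.

\begin{lemma}
\label{lem:monotone}
A.s.\ $u$ and $w$ are non-decreasing.
\end{lemma}

\begin{proof}
If $u(s)>u(t)$ for some $s<t$, then $(u(t),u(s))$ contains a closed interval $\Lambda$
with distinct rational endpoints. It suffices to show that this has probability $0$ for
each fixed $\Lambda$.

For $M>0$, list the points of $\Pi^0$ in $\Lambda\times[0,M]$ as $(x_k,y_k)_{k\le m}$,
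with $x_1>\dots>x_m$. The path $u$ crosses these levels downwards in successive time
intervals. Lemma~\ref{lem:rule} gives times $r_1<\dots<r_m$ with $u(r_k)=x_k$, and points
$(w(r_k),y'_k)\in\hat\Pi^1$ with $y'_k\le y_k$. By \eqref{eq:sum}, the positions
$w(r_k)=\frac12r_k-x_k$ are strictly increasing and lie in
$\Lambda':=[-\max\Lambda,\frac12-\min\Lambda]$.

If such a sequence of points exists, then a greedy search finds one. This search starts
at the left end of $\Lambda'$ and, at step $k$, moves to the next point of $\hat\Pi^1$
with weight at most $y_k$. Given $\Pi^0$, the distance it covers is a sum of independent
exponential variables with means $1/y_k$. As $M\to\infty$ we have $\sum_k1/y_k\to\infty$
a.s., so this distance tends to infinity in probability. Hence the probability that the
search ends inside $\Lambda'$ tends to $0$. The proof for $w$ is the mirror image.
\end{proof}

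For $x>0$, let $m(x)$ be the least weight of a point of $\Pi^1$ with position in $(0,x]$,
and put $m(0)=m(0-):=\infty$. Define $\hat m$ in the same way from $\hat\Pi^0$. By time
$t$, the path $u$ has crossed all points of $\Pi^1$ with position in $(0,u(t))$. By
Lemmas~\ref{lem:rule}--\ref{lem:monotone}, each of them is matched by a point of
$\hat\Pi^0$ of no larger weight with position in $(0,w(t)]$. The mirror statement holds
as well. Therefore $(u,w)=(u(t),w(t))$ solves
\begin{equation}
\label{eq:stair}
u,w\ge0,\qquad u+w=\ell,\qquad\hat m(w)\le m(u-),\qquad m(u)\le\hat m(w-),
\end{equation}
with $\ell=\frac12t$.

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
\emph{Uniqueness.} Suppose that $(u,w)$ and $(u',w')$ solve \eqref{eq:stair} for the same
$\ell$, with $u<u'$ and hence $w>w'$. Then
\[
\hat m(w')\le m(u'-)\le m(u)\le\hat m(w-)\le\hat m(w').
\]
So $m(u'-)=\hat m(w-)<\infty$, which means that $\Pi^1$ and $\hat\Pi^0$ share a weight.
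This has probability $0$. Thus a.s.\ \eqref{eq:stair} has at most one solution for every
$\ell$.

\medskip\noindent
\emph{Law of the path.} Fix a large $y_0$. Let $u_0$ and $w_0$ be the first positions at
which $m\le y_0$ and $\hat m\le y_0$, respectively. Then $(u_0,w_0)$ solves
\eqref{eq:stair} with $\ell_0:=u_0+w_0$. Starting from this point, increase $u$ at unit
speed while $m(u)>\hat m(w)$, and increase $w$ at unit speed while $\hat m(w)>m(u)$. This
preserves the inequalities in \eqref{eq:stair}, and so it produces the solution for
$\ell\ge\ell_0$. The direction changes exactly when $\mu:=m(u)\wedge\hat m(w)$ jumps.

Each leg of this path explores a fresh part of $\Pi^1$ or $\hat\Pi^0$. Given the past,
the length of the leg is exponential with rate $\mu$, and the next value of $\mu$ is
independent of this length and uniform on $(0,\mu)$. We can therefore realize $\mu(\ell)$
as the minimum of $\mu(\ell_0)$ and the weights over $(\ell_0,\ell]$ of an independent
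unit Poisson process $\Pi$ on $(0,\infty)^2$. By symmetry, the initial direction is fair
and independent of $(\ell_0,\mu(\ell_0),\Pi)$.

As $y_0\to\infty$, we have $\ell_0\to0$ and $\mu(\ell_0)\to\infty$ in probability. So for
each $\delta>0$, with probability tending to $1$, the changes of direction in
$(\delta,\infty)$ occur exactly at the record positions of $\Pi$. These form a Poisson
process with intensity $d\ell/\ell$ (Resnick~\cite{Re}, Chapter 4). The interval
$[0,\delta]$ contributes at most $\delta$ to $w-u$. Since $\ell=\frac12t$ and the
intensity is scale-invariant, $w-u$ has the law of $Z$.

\medskip\noindent
\emph{Marginal law.} Let $0<x<\ell$. If $m(x)<\hat m(\ell-x)$, then $u\le x$, since
otherwise $\hat m(w)\ge\hat m(\ell-x)>m(x)\ge m(u-)$. In the same way,
$m(x)>\hat m(\ell-x)$ implies $u\ge x$. The variables $m(x)$ and $\hat m(\ell-x)$ are
independent and exponential with rates $x$ and $\ell-x$. Hence $\P(u\le x)\ge x/\ell$ and
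$\P(u\ge x)\ge1-x/\ell$. So $u$ is uniform on $[0,\ell]$, and $w-u$ is uniform on
$[-\frac12t,\frac12t]$.
\end{proof}


\section{More on the particle system}
\label{sec:mix}

It remains to prove the mixing claims in Proposition~\ref{prop:mix}. We need two facts
about the TASEP.

\begin{lemma}
\label{lem:spread}
For $m,t\ge1$ and $x\in\Z$,
\begin{equation}
\P\big(|i_t(x)|\wedge|j_t(x)|\le m\big)\le Cm\,t^{-1/2}+Ce^{-m/C}.
\end{equation}
\end{lemma}

\begin{proof}
The event $\{i_t(x)\ge i_0(y)\}$ says that the first particle initially to the right of
$y$ is to the right of $x$ at time $t$. By translation invariance, its probability is
$\P(Y^0_t\ge x-y)$. So Burke's theorem gives, for $y\in\N$,
\[
\P\big(i_0(y)\le i_t(x)<i_0(-y)\big)=\P(x-y\le Y^0_t<x+y)\le Cy\,t^{-1/2}.
\]
For $y=\lceil4m\rceil$ we have $i_0(y)\le-m$ and $i_0(-y)>m$ outside an event of
probability $Ce^{-m/C}$. The bound for $j_t(x)$ is the mirror image.
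\end{proof}

\begin{lemma}
\label{lem:etamix}
The limit \eqref{eq:mix} holds when $f$ and $g$ are local functions of $\eta$ alone.
\end{lemma}

\begin{proof}
This is well known, and we include a short proof. Let $P_t$ be the TASEP semigroup. Put
$\phi_t:=P_t[\eta(\frac12)]$ and $G_t(z):=\Cov_\nu(\eta(z),\phi_t)$. Attractiveness and
Harris' inequality give $G_t\ge0$, and conservation of particles gives
$\sum_zG_t(z)=\frac14$. Write $\eta^x$ for $\eta$ with the values at $x\pm\frac12$
exchanged. By the Cauchy--Schwarz inequality,
\[
\sum_{x}\big(G_t(x+\tfrac12)-G_t(x-\tfrac12)\big)^2
\le\sum_x\nu\big[(\phi_t(\eta^x)-\phi_t(\eta))^2\big]
=-2\frac{d}{dt}\operatorname{Var}_\nu(\phi_t).
\]
Put $\gamma_t:=\max_zG_t(z)$. Within distance $1/\gamma_t$ of its maximum, $G_t$ takes a
value at most $\gamma_t/2$. So the left-hand side is at least $\gamma_t^3/4$, and
$\int_0^\infty\gamma_t^3\,dt<\infty$. Since $t\mapsto\gamma_t$ is Lipschitz, it follows
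that $\gamma_t\to0$.

Now choose finite positive linear combinations $\bar f,\bar g$ of occupation variables
such that $\bar f\pm f$ and $\bar g\pm g$ are increasing. Attractiveness and Harris'
inequality give
\[
|\Cov(f(\eta_0),g(\theta_x\eta_t))|\le\Cov(\bar f(\eta_0),\bar g(\theta_x\eta_t)),
\]
and the right-hand side is bounded by a multiple of $\gamma_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
Stationarity was shown in Section~\ref{sec:labels}. Since $k(i,j)<\infty$ a.s., a local
function of $\zeta_0$ can be approximated in $L^2$ by bounded functions that depend only
on $\eta_0$ in a finite window and on the opinions with labels in $[-m,m]$. So it
suffices to prove \eqref{eq:mix} for such $f$ and $g$.

Condition on the whole process $\eta$. Then $g(\theta_x\zeta_t)$ depends on $a$ only
within distance $m$ of $i_t(x)$, and on $b$ only within distance $m$ of $j_t(x)$. The
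sequences $a$ and $b$ are independent and mixing (under (R), by the renewal theorem). By
Lemma~\ref{lem:spread}, $|i_t(x)|\wedge|j_t(x)|\to\infty$ in probability, uniformly in
$x$. So the mean of the conditional covariance tends to $0$ uniformly in $x$. The
conditional means are fixed local functions of $\eta_0$ and $\theta_x\eta_t$, and their
covariance is controlled by Lemma~\ref{lem:etamix}. This proves \eqref{eq:mix}.

Under (M), $k(i,j)$ has an exponential tail, and $a$ and $b$ are exponentially mixing in
total variation. At $t=0$ we have $|i_0(x)|\wedge|j_0(x)|\ge|x|/3$ outside an event of
exponentially small probability, and the conditional means are independent for large
$|x|$. So the same argument with $m=|x|/10$ gives exponential decay in space.

For the same reasons,
\[
|\Cov(s(0,0),s(i,j))|\le Ce^{-(|i|\wedge|j|)/C},
\]
while $\E[s(i,j)]=\frac12$ by symmetry. Now \eqref{eq:twopoint} follows from
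\eqref{eq:xi} and Lemma~\ref{lem:spread}, with $m$ a large multiple of $\log t$.
\end{proof}


\end{document}
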